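\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\be}{\overline e}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{const}[thm]{Construction}
\newtheorem{definition}[thm]{Definition}

\begin{document}

\title{On hypergraphs with no long induced Berge paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove an Erd\H{o}s--Gallai theorem for traces. For $r\in\{3,4,5\}$ and all large $k$, an $n$-vertex $r$-uniform hypergraph with no induced Berge path of length $k$ has at most $\frac{n}{k+r-2}\binom{k+r-2}{r}$ edges, and only disjoint unions of complete hypergraphs attain this bound. The restriction on $r$ is necessary: for every $r\ge 6$ and all large $k$ there are denser examples. For these $r$ we determine the extremal number up to a factor $1+O_r(1/k)$ when $n$ is large.
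\end{abstract}

\section{Introduction}

\subsection{Basic definitions}

An {\em $r$-graph} is a simple $r$-uniform hypergraph. We write $e(\cH)$ for the number of edges of $\cH$ and $P_k$ for the path with $k$ edges. The {\em $s$-shadow} $\partial_s\cH$ consists of all $s$-subsets of edges of $\cH$. Connectedness and components of $\cH$ refer to the graph $\partial_2\cH$ on $V(\cH)$. We abbreviate $S\cup\{v\}$ and $S\setminus\{v\}$ to $S+v$ and $S-v$.

\begin{definition}
Let $v_0,\dots,v_k$ be distinct vertices and $e_1,\dots,e_k$ distinct edges of a hypergraph. They form a {\bf Berge $P_k$} if $v_{i-1},v_i\in e_i$ for all $i$. They form an {\bf induced Berge $P_k$}, also called a {\bf trace} of $P_k$, if
\[
e_i\cap\{v_0,\dots,v_k\}=\{v_{i-1},v_i\}\qquad\text{for all }1\le i\le k.
\]
\end{definition}

Induced Berge copies of any graph $F$ are defined in the same way. A hypergraph with no such copy is {\em $\Tr(F)$-free}, and $\ex_r(n,\Tr(F))$ is the largest number of edges in a $\Tr(F)$-free $r$-graph on $n$ vertices.

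\begin{definition}
A {\bf witness} for a pair $xy$ in an $r$-graph $\cH$ is an $(r-2)$-set $W$ such that $W\cup\{x,y\}$ is an edge of $\cH$.
\end{definition}

Thus an induced Berge path is a path in $\partial_2\cH$ in which every edge has a witness disjoint from the path.

\subsection{Graphs and hypergraphs without long paths}

Among graphs with no $P_k$, disjoint copies of $K_k$ are the densest.

\begin{thm}[Erd\H{o}s and Gallai~\cite{EG}]\label{EG}
An $n$-vertex graph with no $P_k$ has at most $\frac nk\binom k2$ edges.
\end{thm}

The same graphs maximize the number $N_s(G)$ of $s$-vertex cliques. We will need this fact and its refinement for connected graphs. Let
\[
f_s(n,k,a)=\binom{k-a}{s}+(n-k+a)\binom{a}{s-1}.
\]

\begin{thm}[Luo~\cite{Luo}]\label{Luo}
Let $k\ge3$, $s\ge2$, and let $G$ be an $n$-vertex graph with no $P_k$. Then

{\rm (a)} $N_s(G)\le\frac nk\binom ks$;

{\rm (b)} if $G$ is connected and $n>k$, then $N_s(G)\le\max\{f_s(n,k,1),f_s(n,k,\lfloor (k-1)/2\rfloor)\}$.
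\end{thm}

For long Berge paths, disjoint complete hypergraphs are optimal in every uniformity.

\begin{thm}[Gy\H{o}ri, Katona and Lemons~\cite{GKL}]\label{GKL}
If $k>r+1>3$, then an $n$-vertex $r$-graph with no Berge $P_k$ has at most $\frac nk\binom kr$ edges.
\end{thm}

Davoodi, Gy\H{o}ri, Methuku and Tompkins~\cite{DGMT} added the case $k=r+1$.

\subsection{Hypergraphs with a forbidden trace}

Mubayi and Zhao~\cite{MZ} studied $\ex_r(n,\Tr(F))$ for complete graphs $F$. F\"uredi and Luo~\cite{FL} expressed its order of magnitude, for every fixed $F$, through the numbers of cliques in $F$-free graphs. They also obtained the following explicit estimate (see also~\cite{LS}).

\begin{thm}[F\"uredi and Luo~\cite{FL}]\label{FL}
If $F$ is an outerplanar graph on $t\ge3$ vertices, then
\[
\ex_r(n,\Tr(F))\le\tfrac12r^r(t-2)^{r-2}\ex(n,F).
\]
\end{thm}

Sharper results are known for stars~\cite{FL,QG}, for $K_{2,t}$~\cite{LS,QG,GP}, for books and other edge-critical graphs~\cite{GP,WCGWZZ}, and for matchings~\cite{WCGZ}. Wu~\cite{Wu} studied the dependence on $r$ when $F$ is fixed.

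For paths, Theorems~\ref{EG} and~\ref{FL} give $\ex_r(n,\Tr(P_k))\le\frac14r^r(k-1)^{r-1}n$, while disjoint complete $r$-graphs have about $k^{r-1}n/r!$ edges. To our knowledge, even the leading coefficient had not been determined for any $r\ge3$. In this paper we find it for every $r$, and we decide for which $r$ the exact analogue of Theorems~\ref{EG} and~\ref{GKL} holds when $k$ is large.

\section{Results}

\subsection{Uniformities three, four and five}

Throughout the paper, let
\[
m:=k+r-2,\qquad \lambda:=\frac1m\binom mr=\frac1r\binom{m-1}{r-1}.
\]
For fixed $r$ we have $\lambda=(1+O(1/k))k^{r-1}/r!$.

\begin{const}\label{cliques}
For $n$ divisible by $m$, take $n/m$ vertex-disjoint complete $r$-graphs on $m$ vertices each.
\end{const}

An induced Berge $P_k$ needs $k+1$ path vertices and at least $r-2$ other vertices, all in one component. So Construction~\ref{cliques} is $\Tr(P_k)$-free, and it has $\lambda n$ edges. Our main theorem says that for $r\le5$ it is the unique optimum.

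\begin{thm}\label{main}
There is $k_0$ such that the following holds for $r\in\{3,4,5\}$, all $k\ge k_0$ and all $n$. If $\cH$ is a $\Tr(P_k)$-free $r$-graph on $n$ vertices, then
\[
e(\cH)\le\frac{n}{k+r-2}\binom{k+r-2}{r}.
\]
Equality holds only for Construction~\ref{cliques}.
\end{thm}

In particular, $\ex_r(n,\Tr(P_k))=\lambda n-O_k(1)$ for these $r$ and $k$.

\subsection{Uniformity six and higher}

In contrast with Theorem~\ref{GKL}, the bound of Theorem~\ref{main} fails in every larger uniformity. One can gain by using components with one more vertex and deleting a few edges.

\begin{const}\label{blocking}
Let $|V|=m+1$. Call a family $\cD$ of subsets of $V$ {\bf blocking} if for every $(r-2)$-set $Z\subset V$ there is $v\in V\setminus Z$ such that $Z+v$ contains a member of $\cD$. For a blocking family $\cD$, let $\cH(\cD)$ consist of all $r$-subsets of $V$ that contain no member of $\cD$.
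\end{const}

The $r$-graph $\cH(\cD)$ is $\Tr(P_k)$-free. Indeed, a path on $k+1$ vertices leaves only one possible witness, namely its complement $Z$. The vertex $v$ provided for $Z$ lies on the path, but no edge contains $Z+v$.

\begin{thm}\label{large}
For every $r\ge6$ there are $c_r>0$ and $k_0(r)$ such that for all $k\ge k_0(r)$,

{\rm (a)} $\ex_r(n,\Tr(P_k))\le\left(1+\frac{r-4}{k}\right)\lambda n$ for all $n$;

{\rm (b)} $\ex_r(n,\Tr(P_k))\ge\left(1+\frac{c_r}{k}\right)\lambda n$ whenever $m+1$ divides $n$.

\noindent Moreover, one can take $c_r\ge r-3-8\ln r$.
\end{thm}

So for $r\ge6$ and large $n$, the best possible relative gain over Construction~\ref{cliques} has order exactly $1/k$, with a coefficient $r-O(\log r)$. We do not determine the exact extremal number for $r\ge6$.

\section{Proof outline}

It suffices to study a connected $\Tr(P_k)$-free $r$-graph $\cH$ with at least $\lambda n$ edges.

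In Section~\ref{sec:shrink} we show that $\cH$ has only $(1+o(1))k$ vertices. We reserve a small random set of vertices for witnesses and shrink edges to the pairs outside this set. Paths in the resulting graph lift to induced Berge paths, and almost every edge of $\cH$ spans a clique of the graph, so Theorem~\ref{Luo} applies. Shrinking edges until paths lift and then counting cliques is a technique used for ordinary Berge paths and cycles by F\"uredi, Kostochka and Luo~\cite{FKL}. The link between traces and clique counts is from~\cite{FL}, and a small random set of witnesses was used for $K_{2,t}$ by Luo and Spiro~\cite{LS}.

In Section~\ref{sec:dense} we treat nearly complete $r$-graphs. Here P\'osa's theorem forces many $(r-1)$-sets of small degree, and we count the non-edges that contain them. A simple weighting settles all cases of Theorem~\ref{main} except $r=5$, $n=m+1$. That case reduces to a weighted covering of $K_5$ by cliques, together with Ramsey's theorem.

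Section~\ref{sec:upper} derives the upper bounds, and Section~\ref{sec:lower} constructs blocking families for $r\ge6$. In asymptotic notation, $r$ is fixed and $k\to\infty$.

\section{Shrinking to a graph}\label{sec:shrink}

In this section $r\ge3$ and $\cH$ is a $\Tr(P_k)$-free $r$-graph on an $n$-set $V$. For $Z\subseteq V$ and $i\in\{1,2\}$, let $G_i(Z)$ be the graph on $V\setminus Z$ whose edges are the pairs with at least $i$ pairwise disjoint witnesses inside $Z$. Neither graph contains $P_k$.

\subsection{Edges as cliques}

The first lemma is a variant of the estimates in~\cite{FL}.

\begin{lemma}\label{shadow}
For $2\le s\le r$ we have $|\partial_s\cH|=O(k^{s-1}n)$, where the implied constant depends only on $r$.
\end{lemma}

\begin{proof}
Call $S\in\partial_s\cH$ {\em separated} if every pair in $S$ has a witness disjoint from $S$. Put each vertex into $Z$ independently with probability $1/2$. A separated set is a clique of $G_1(Z)$ with probability at least $2^{-s-(r-2)\binom s2}\ge2^{-r^3}$. By Theorem~\ref{Luo}(a), there are at most $2^{r^3}k^{s-1}n$ separated $s$-sets. This proves the case $s=2$, where every set is separated.

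Now let $s\ge3$, and fix one witness $W(xy)$ for each $xy\in\partial_2\cH$. If $S$ is not separated, then it contains a pair $xy$ and a vertex $w\in W(xy)$. Such an $S$ is determined by the set $S-w\in\partial_{s-1}\cH$, the pair $xy$ in it, and the choice of $w\in W(xy)$. So there are at most $r^3|\partial_{s-1}\cH|$ such sets, and we finish by induction on $s$.
\end{proof}

\begin{lemma}\label{capture}
Let $0<\varepsilon<1$ and let $k$ be large in terms of $r$ and $\varepsilon$. If $e(\cH)\ge\lambda n$, then for some $Z\subseteq V$ at least $(1-\varepsilon)e(\cH)$ edges of $\cH$ are cliques of $G_2(Z)$.
\end{lemma}

\begin{proof}
Let $\eta=\varepsilon/(3r)$. Choose $t=t(r,\varepsilon)$ so that a binomial variable with parameters $t$ and $\eta^{r-2}$ is at most $1$ with probability at most $\varepsilon/(3r^2)$. Call a pair {\em thick} if it has $t$ pairwise disjoint witnesses, and {\em thin} otherwise.

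For a thin pair, the union of a maximal family of disjoint witnesses has at most $rt$ vertices and meets every witness of the pair. Counting as in Lemma~\ref{shadow}, the number of edges containing a thin pair is at most
\[
r^3t\,|\partial_{r-1}\cH|=O(tk^{r-2}n)\le\varepsilon e(\cH)/3.
\]
Put each vertex into $Z$ independently with probability $\eta$. An edge with no thin pair fails to be a clique of $G_2(Z)$ with probability at most $r\eta+\binom r2\varepsilon/(3r^2)\le2\varepsilon/3$. Taking expectations proves the lemma.
\end{proof}

\subsection{Dense connected hypergraphs are small}

\begin{lemma}\label{small}
Let $\varepsilon>0$ and let $k$ be large in terms of $r$ and $\varepsilon$. If $\cH$ is connected and $e(\cH)\ge\lambda n$, then $n\le(1+\varepsilon)k$.
\end{lemma}

\begin{proof}
Choose $0<\delta\le0.05$ with $(1-\delta)^{-2}\le1+\varepsilon$. Apply Lemma~\ref{capture} with $\delta^2$ in place of $\varepsilon$, and let $G=G_2(Z)$. Then $N_r(G)\ge(1-\delta^2)\lambda n$.

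By Theorem~\ref{Luo}(a), every component $C$ of $G$ satisfies $N_r(C)\le\lambda|C|$. Call $C$ {\em dense} if $N_r(C)\ge(1-\delta)\lambda|C|$. If exactly $x$ vertices of $V$ lie outside the dense components, then $N_r(G)\le\lambda(n-\delta x)$, and so $x\le\delta n$. Hence the next two claims give $(1-\delta)n\le k/(1-\delta)$, which proves the lemma.

\begin{claim}
A dense component $C$ has at most $k/(1-\delta)$ vertices.
\end{claim}

\begin{proof}
We may assume $|C|>k$. For $a=\lfloor(k-1)/2\rfloor$,
\[
f_r(|C|,k,a)\le|C|\binom{k-a}{r-1}=(r2^{1-r}+o(1))\lambda|C|\le0.8\lambda|C|.
\]
So Theorem~\ref{Luo}(b) gives $(1-\delta)\lambda|C|\le f_r(|C|,k,1)=\binom{k-1}{r}\le\lambda k$.
\end{proof}

\begin{claim}
There is at most one dense component.
\end{claim}

\begin{proof}
From a dense component, repeatedly delete vertices of degree less than $0.55k$. Each deletion destroys at most $(r\cdot0.55^{r-1}+o(1))\lambda\le0.91\lambda$ cliques of order $r$, so some vertices survive. Thus two dense components would give disjoint nonempty sets $U_1,U_2$ such that $G[U_1]$ and $G[U_2]$ have minimum degree at least $0.55k$.

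Let $x_0\dots x_p$ be a shortest path from $U_1$ to $U_2$ in $\partial_2\cH$, and choose edges $g_i\supseteq\{x_{i-1},x_i\}$ of $\cH$. By minimality, $g_i$ contains no other vertex of this path, only $g_1$ meets $U_1$, and only $g_p$ meets $U_2$. Greedily choose a path $Q_1$ in $G[U_1]$ that starts at $x_0$, avoids $g_1-x_0$ and has at least $k/2$ edges. Choose $Q_2$ in $G[U_2]$ in the same way, starting at $x_p$ and avoiding $g_p-x_p$. Together the three paths form a path $P$ with more than $k$ edges.

Each $g_i$ provides a witness disjoint from $P$. An edge of $Q_1$ has two disjoint witnesses in $Z$. They avoid $U_1\cup U_2$, and all their vertices have a neighbor in $U_1$ in $\partial_2\cH$. So they can meet $P$ only in $x_1$, and one of them avoids $P$. The same holds for the edges of $Q_2$. Thus $P$ is an induced Berge path, a contradiction.
\end{proof}

This completes the proof of Lemma~\ref{small}.
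\end{proof}

\section{Nearly complete hypergraphs}\label{sec:dense}

For an $r$-graph $\cH$ on an $n$-set $V$, put
\[
j:=n-m,\qquad N:=\binom{n}{r-1},\qquad \be:=\binom nr-e(\cH).
\]
In this section we fix $0<\beta\le1/4$, take $k$ large in terms of $r$ and $\beta$, and assume that
\begin{equation}\label{standing}
\cH\text{ is $\Tr(P_k)$-free},\qquad 1\le j\le\beta k/2,\qquad \be\le jN.
\end{equation}
In particular, $k\le n\le2k$. Our aim is a lower bound on $\be$.

\subsection{Poor sets}

An $(r-1)$-set is {\em poor} if it lies in at most $\beta n$ edges. An $(r-2)$-set is {\em typical} if it lies in at most $\beta n^2/20$ non-edges. A poor set lies in at least $n/2$ non-edges, so double counting gives
\begin{equation}\label{few}
\#\{\text{poor sets}\}\le\frac{2r\be}{n},\qquad
\#\{\text{atypical $(r-2)$-sets}\}\le\frac{10r^2\be}{\beta n^2}.
\end{equation}
Let $\cR$ be the family of $r$-subsets of $V$ that contain a poor set. By~\eqref{few}, at most $2r\beta\be$ members of $\cR$ are edges. Hence
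\begin{equation}\label{R}
|\cR|\le(1+2r\beta)\be.
\end{equation}

To find poor sets we use the following classical result.

\begin{thm}[P\'osa~\cite{Posa}]\label{Posa}
If a graph on $p\ge3$ vertices is not hamiltonian, then for some $1\le i<p/2$ it has at least $i$ vertices of degree at most $i$.
\end{thm}

Each of these $i$ vertices has at least $(p-1)/2$ non-neighbors. So a nonhamiltonian graph with minimum degree at least $d$ has at least $d(p-1)/4$ non-edges. As $k\ge n/2$, we conclude that
\begin{equation}\label{ham}
\parbox{13cm}{\em a graph on $k+1$ vertices with minimum degree at least $\beta n/2$ and at most $\beta n^2/20$ non-edges contains $P_k$.}
\end{equation}

\begin{lemma}\label{poor}
Let $Z$ be a typical $(r-2)$-set.

{\rm (a)} There are at least $j$ vertices $v\notin Z$ such that $Z+v$ is poor.

{\rm (b)} For every $(r-1)$-set $Y\supset Z$, there are at least $j-1$ vertices $v\notin Y$ such that $Z'+v$ is poor for all $(r-2)$-sets $Z'\subset Y$.
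\end{lemma}

\begin{proof}
Suppose (a) fails. Delete from $G_1(Z)$ exactly $j-1$ vertices, including all $v$ with $Z+v$ poor. The remaining graph has $n-(r-2)-(j-1)=k+1$ vertices and minimum degree at least $\beta n-j\ge\beta n/2$. It has at most $\beta n^2/20$ non-edges since $Z$ is typical. By~\eqref{ham} it contains $P_k$, a contradiction.

Suppose (b) fails, so that $j\ge2$. Delete from $G_1(Y)$ exactly $j-2$ vertices, including all those described in (b). Again $k+1$ vertices remain. For each remaining $v$ there is $Z'\subset Y$ such that $Z'+v$ lies in more than $\beta n$ edges. At most $j-1$ of these edges use a deleted vertex or the vertex of $Y\setminus Z'$, so $v$ has degree at least $\beta n/2$. Since $Z\subset Y$, there are at most $\beta n^2/20$ non-edges, and~\eqref{ham} gives the same contradiction.
\end{proof}

\subsection{Counting non-edges}

Let $w_r$ be the minimum of $\sum_i\frac1{r-a_i}$ over all finite lists of integers $a_i\in\{1,\dots,r-1\}$ with $\sum_ia_i\ge r-1$. Inspecting the lists for $r\le5$, and using $a(r-a)\le r^2/4$ in general, we get
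\begin{equation}\label{w}
w_3=1,\qquad w_4=\frac56,\qquad w_5=\frac23,\qquad w_r\ge\frac{4(r-1)}{r^2}.
\end{equation}

\begin{lemma}\label{count}
For every $r\ge3$ and $0<\gamma<1$ there is $\varepsilon>0$ such that the following holds for large $k$. If $\cH$ is $\Tr(P_k)$-free, $1\le j\le\varepsilon k$ and $\be\le jN$, then
\[
\be\ge(1-\gamma)(j-1+w_r)N.
\]
\end{lemma}

\begin{proof}
Take $\beta=\gamma/(4r)$ and $\varepsilon=\beta\gamma/(22r^2)$, so that~\eqref{standing} holds. Call an $(r-1)$-set {\em good} if it is not poor and all its $(r-2)$-subsets are typical. By~\eqref{few}, the number of $(r-1)$-sets that are not good is at most
\[
\frac{2r\be}{n}+n\cdot\frac{10r^2\be}{\beta n^2}\le\frac{11r^2\varepsilon}{\beta}N=\frac\gamma2N.
\]

For a good set $Y$ and $v\notin Y$, let $a(Y,v)$ be the number of poor subsets of $Y+v$. All of them contain $v$. By Lemma~\ref{poor}(b), we can fix a set $B$ of $j-1$ vertices $v$ with $a(Y,v)=r-1$. By Lemma~\ref{poor}(a), each of the $r-1$ sets $Z\subset Y$ of size $r-2$ has a vertex $v\notin B$ with $Z+v$ poor. This $v$ is not in $Y$, because $Y$ is not poor. Hence $\sum_{v\notin Y\cup B}a(Y,v)\ge r-1$, and so
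\begin{equation}\label{weight}
\sum_{v:\,a(Y,v)\ge1}\frac1{r-a(Y,v)}\ge j-1+w_r.
\end{equation}

Sum~\eqref{weight} over all good $Y$. A set $R\in\cR$ with exactly $a$ poor subsets has at most $r-a$ good subsets, so it contributes at most $1$ to the total. With~\eqref{R}, this gives
\[
(1+\gamma/2)\be\ge|\cR|\ge(1-\gamma/2)(j-1+w_r)N.\qedhere
\]
\end{proof}

\subsection{A refinement for $r=5$}

For $r=5$ and $j=1$, Lemma~\ref{count} gives about $2N/3$ non-edges. We need more than $4N/5$.

\begin{lemma}\label{K5}
Let $S_1,\dots,S_h$ be subsets of a $5$-set, each of size at least $2$, that together cover all ten pairs. Then $\sum_i|S_i|/(6-|S_i|)\ge4$.
\end{lemma}

\begin{proof}
Sets of size $2,3,4,5$ contribute $\frac12,1,2,5$, respectively. In particular, $S_i$ contributes at least $(|S_i|-1)/2$, and we may assume that no set has size $5$. If some set has size $4$ and misses $x$, then it contributes $2$, and the sets containing $x$ contribute at least $4/2=2$.

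Otherwise there are $a$ triples and $b$ pairs, and the sum is $a+b/2$. We may assume $a\le3$. If $a\le2$, then $b\ge10-3a$ and $a+b/2\ge5-a/2\ge4$. If $a=3$, then two of the triples share a pair, since otherwise they would span at least six points. So $b\ge2$ and again $a+b/2\ge4$.
\end{proof}

\begin{lemma}\label{five}
If $k$ is large and $\cH$ is a $\Tr(P_k)$-free $5$-graph with $j=1$, then $\be>4N/5$.
\end{lemma}

\begin{proof}
By Ramsey's theorem, there is $s$ such that every $8$-coloring of the triples of an $s$-set has a $5$-set whose triples all have one color. Let $c=1/(5\binom s5)$, and fix $0<\beta\le1/4$ with
\begin{equation}\label{beta}
\frac{4/5+c}{1+10\beta}>\frac45.
\end{equation}
We may assume $\be\le N$, so~\eqref{standing} holds. Implied constants below may depend on $s$ and $\beta$.

By Lemma~\ref{poor}(a), for each typical triple $Z$ we can fix a vertex $\varphi(Z)\notin Z$ with $Z+\varphi(Z)$ poor. For a $5$-set $R$ and a $4$-set $Y$, let
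\[
T(R)=R\cap\{\varphi(Z):Z\subset R\text{ typical}\},\qquad
\Phi(Y)=\{\varphi(Z):Z\subset Y\text{ typical}\}\setminus Y,
\]
and put
\[
\omega(Y)=\sum_{v\in\Phi(Y)}\frac1{|T(Y+v)|}.
\]
For $v\in R$, we have $v\in T(R)$ exactly when $v\in\Phi(R-v)$. So each $R$ with $T(R)\ne\emptyset$ contributes exactly $1$ to $\sum_Y\omega(Y)$. Every such $R$ is in $\cR$, and by~\eqref{R},
\begin{equation}\label{omega}
\sum_Y\omega(Y)\le(1+10\beta)\be.
\end{equation}

We estimate the left side by averaging over $s$-sets. Call an $s$-set $X\subset V$ {\em generic} if

\smallskip
(G1) all triples in $X$ are typical, and

(G2) there are no $y\in X$ and typical triples $Z'\subseteq X-y$, $Z''\subseteq(X-y)+\varphi(Z')$ with $\varphi(Z'')=y$.
\smallskip

\noindent By~\eqref{few} there are $O(n^2)$ atypical triples, so $O(n^{s-1})$ sets violate (G1). If $X$ violates (G2), then $y$ is one of a bounded number of vertices determined by $X-y$. Hence all but $O(n^{s-1})$ of the $s$-sets are generic.

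Fix a generic set $X$. By (G2), $\varphi(Z)\notin X$ for all triples $Z\subset X$. For each value $v$ taken by $\varphi$ on these triples, let $K_v$ be the intersection of all triples $Z\subset X$ with $\varphi(Z)=v$.

\begin{claim}\label{kernel}
Every $4$-set $Y\subset X$ satisfies $\omega(Y)\ge\sum_{v\in\Phi(Y)}\frac1{1+|K_v|}$.
\end{claim}

\begin{proof}
It suffices to show that $T(Y+v)\subseteq K_v+v$ for $v\in\Phi(Y)$. Suppose $y\in T(Y+v)$ and $y\notin K_v+v$. Then $y\in Y$, and $v=\varphi(Z')$ for some triple $Z'\subseteq X-y$. Also $y=\varphi(Z'')$ for some typical $Z''\subseteq(Y-y)+v$. This contradicts (G2).
\end{proof}

\begin{claim}\label{four}
Every $5$-set $Q\subseteq X$ satisfies $\sum_{x\in Q}\omega(Q-x)\ge4$.
\end{claim}

\begin{proof}
Color each pair $xx'$ in $Q$ with $\varphi(Q-x-x')$. For each color $v$ that occurs, let $S_v$ be the union of the pairs of color $v$. Then $v\in\Phi(Q-x)$ exactly when $x\in S_v$. Moreover $K_v\subseteq Q\setminus S_v$, so $1+|K_v|\le6-|S_v|$. The sets $S_v$ cover all pairs of $Q$. By Claim~\ref{kernel} and Lemma~\ref{K5},
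\[
\sum_{x\in Q}\omega(Q-x)\ge\sum_v\frac{|S_v|}{6-|S_v|}\ge4.\qedhere
\]
\end{proof}

\begin{claim}\label{strict}
Some $5$-set $Q\subseteq X$ satisfies $\sum_{x\in Q}\omega(Q-x)\ge5$.
\end{claim}

\begin{proof}
Order $X$ linearly, and color each triple $Z=\{z_1<z_2<z_3\}$ with the set $\{i:z_i\in K_{\varphi(Z)}\}$. By the choice of $s$, there is a $5$-set $Q$ whose triples all have the same color $I\subseteq\{1,2,3\}$. Let $Y=\{y_1<y_2<y_3<y_4\}\subset Q$. For $1\le h\le4$,
\[
K_{\varphi(Y-y_h)}=\{y_i:i\in I,\ i<h\}\cup\{y_{i+1}:i\in I,\ i\ge h\}.
\]
As $h$ varies, we get $|I|+1$ different sets, each of size $|I|$. Different sets come from different values of $\varphi$, so Claim~\ref{kernel} gives $\omega(Y)\ge1$. This holds for all five $4$-subsets of $Q$.
\end{proof}

By Claims~\ref{four} and~\ref{strict}, the average of $\omega$ over the $4$-subsets of a generic set is at least $4/5+c$. Since $\omega\ge0$ and almost all $s$-sets are generic, $\sum_Y\omega(Y)\ge(4/5+c-o(1))N$. The lemma now follows from~\eqref{beta} and~\eqref{omega}.
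\end{proof}

\section{Proofs of Theorems~\ref{main} and~\ref{large}(a)}\label{sec:upper}

Both bounds are linear in $n$, so we may treat each component separately. Let $\cH$ be a connected $\Tr(P_k)$-free $r$-graph on $n$ vertices with $e(\cH)\ge\lambda n$.

If $n\le m$, then $e(\cH)\le\frac nr\binom{n-1}{r-1}\le\lambda n$, with equality only when $n=m$ and $\cH$ is complete. So assume that $j=n-m\ge1$. A random $(r-1)$-subset of an $(n-1)$-set meets $j$ prescribed points with probability at most $j(r-1)/(n-1)$. Hence
\[
\binom nr-\lambda n=\binom nr\left(1-\frac{\binom{m-1}{r-1}}{\binom{n-1}{r-1}}\right)\le\binom nr\frac{j(r-1)}{n-1}\le\frac{r-1}{r}\,jN,
\]
and therefore
\begin{equation}\label{excess}
0\le e(\cH)-\lambda n\le\frac{r-1}{r}\,jN-\be.
\end{equation}
In particular, $\be\le jN$. Let $\gamma=1/(100r)$, and let $\varepsilon>0$ be small enough for Lemma~\ref{count}. For large $k$, Lemma~\ref{small} gives $n\le(1+\varepsilon)k$, so $j\le\varepsilon k$ and
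\begin{equation}\label{missing}
\be\ge(1-\gamma)(j-1+w_r)N.
\end{equation}

\medskip
{\bf Case 1:} $r\in\{3,4\}$, or $r=5$ and $j\ge2$. By~\eqref{w}, $j-1+w_r\ge5j/6$. So~\eqref{missing} gives $\be>\frac45jN\ge\frac{r-1}{r}jN$, contradicting~\eqref{excess}.

\medskip
{\bf Case 2:} $r=5$ and $j=1$. Now Lemma~\ref{five} contradicts~\eqref{excess}.

\medskip
Thus for $r\le5$, every component other than the complete $r$-graph on $m$ vertices has fewer than $\lambda$ edges per vertex. This proves Theorem~\ref{main}.

\medskip
{\bf Case 3:} $r\ge6$. As $\gamma<1/r$, the expression $\frac{r-1}{r}j-(1-\gamma)(j-1+w_r)$ decreases with $j$. By~\eqref{w}, $(1-\gamma)rw_r\ge0.99\cdot\frac{10}{3}=3.3$. So~\eqref{excess} and~\eqref{missing} give
\[
e(\cH)-\lambda n\le\frac{r-4.3}{r}N.
\]
Since $N\le n^{r-1}/(r-1)!$ and $\lambda\ge(k-1)^{r-1}/r!$, we have
\[
\frac{N}{\lambda n}\le\frac{rn^{r-2}}{(k-1)^{r-1}}\le\big((1+\varepsilon)^{r-2}+o(1)\big)\frac rk.
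\]
For $\varepsilon$ small in terms of $r$ and $k$ large, it follows that $e(\cH)-\lambda n\le\frac{r-4}{k}\lambda n$. This proves Theorem~\ref{large}(a).\qed

\section{Proof of Theorem~\ref{large}(b)}\label{sec:lower}

By taking disjoint copies, it suffices to consider $n=m+1$. Then $\lambda n=\frac{n-r}{n-1}\binom nr$. Define the {\em cost} of a family $\cD$ to be $n$ times the proportion of $r$-subsets of $V$ that contain a member of $\cD$. The cost of a union is at most the sum of the costs. If $g$ is a constant and $\cD$ is a blocking family of cost at most $g+o(1)$, then
\begin{equation}\label{gain}
\frac{e(\cH(\cD))}{\lambda n}\ge\left(1-\frac{g+o(1)}{n}\right)\frac{n-1}{n-r}=1+\frac{r-1-g-o(1)}{k}.
\end{equation}
So Theorem~\ref{large}(b) follows from Lemma~\ref{design} below, and the bound on $c_r$ follows from Lemma~\ref{random}. The first lemma uses a standard covering theorem.

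\begin{thm}[Frankl and R\"odl~\cite{FR}, Pippenger; see~{\cite[Section 4.7]{AS}}]\label{nibble}
Fix $u\ge2$ and let $D\to\infty$. Suppose that in a $u$-graph on $\nu$ vertices every vertex has degree $(1+o(1))D$ and every pair lies in $o(D)$ edges. Then its vertices can be covered by $(1+o(1))\nu/u$ edges.
\end{thm}

\begin{lemma}\label{design}
For every $r\ge6$ there are a constant $g<r-1$ and blocking families of cost at most $g+o(1)$.
\end{lemma}

\begin{proof}
Fix an integer $q\ge r-1$, and split $V$ into $q$ classes whose sizes differ by at most one. A set is {\em transversal} if it has at most one vertex in each class. The proportion of $(r-2)$-sets that are transversal tends to $\pi:=\prod_{i=1}^{r-3}(1-i/q)$.

In each class, cover the pairs by triples of that class. By Theorem~\ref{nibble}, applied to the $3$-graph whose vertices are the pairs and whose edges are the triangles, this can be done with a family $\cD_1$ of $(1+o(1))n^2/(6q)$ triples in total. Each triple lies in at most $n^{r-3}/(r-3)!$ sets of size $r$, so $\cD_1$ has cost at most $\binom r3/q+o(1)$.

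Next, cover the transversal $(r-2)$-sets by transversal $(r-1)$-sets. Each of the former lies in $(1+o(1))(q-r+2)n/q$ of the latter, and any two lie together in at most one. By Theorem~\ref{nibble}, there is such a cover $\cD_2$ with $(\pi+o(1))n^{r-2}/(r-1)!$ members. Each member lies in at most $n$ sets of size $r$, so $\cD_2$ has cost at most $r\pi+o(1)$.

The family $\cD_1\cup\cD_2$ is blocking. Indeed, a transversal $(r-2)$-set extends to a member of $\cD_2$. Any other $(r-2)$-set $Z$ contains two vertices of a triple in $\cD_1$. Take $v$ to be the third vertex of this triple, or any vertex outside $Z$ if the triple lies in $Z$.

It remains to choose $q$ so that $g:=\binom r3/q+r\pi<r-1$. For $r=6$, take $q=7$. Then
\[
g=\frac{20}{7}+6\cdot\frac{6\cdot5\cdot4}{7^3}=\frac{1700}{343}<5.
\]
For $r\ge7$, take $q=\binom{r-2}{2}$. If $r=7$, then $g=3.5+7\cdot0.3024<6$. If $r\ge8$, then $\pi\le\exp(-\sum_{i=1}^{r-3}i/q)=1/e$, and
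\[
g\le\frac{r(r-1)}{3(r-3)}+\frac re\le\left(\frac7{15}+\frac1e\right)r<0.84r<r-1.\qedhere
\]
\end{proof}

For large $r$, a random choice followed by alteration does better.

\begin{lemma}\label{random}
For every $r\ge6$ there are blocking families of cost at most $8\ln r+1+o(1)$.
\end{lemma}

\begin{proof}
Let $s=\lfloor r/2\rfloor$ and $b=\binom{r-2}{s-1}$. Choose each $s$-subset of $V$ independently with probability $p=(2\ln r)/(bn)$. The expected cost of the chosen family is at most
\[
np\binom rs=2\ln r\cdot\frac{r(r-1)}{s(r-s)}\le8\ln r.
\]
Call an $(r-2)$-set $Z$ {\em missed} if no chosen set has exactly one vertex outside $Z$. This happens with probability $(1-p)^{b(n-r+2)}=(1+o(1))r^{-2}$. For each missed $Z$, add to the family one $(r-1)$-set containing $Z$. The resulting family is blocking, and the expected cost of the added sets is at most
\[
(1+o(1))r^{-2}\,n^2\binom{n}{r-2}\Big/\binom nr\le1+o(1).\qedhere
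\]
\end{proof}

By~\eqref{gain}, these two lemmas complete the proof of Theorem~\ref{large}.

\section{Concluding remarks}

\begin{enumerate}
\item We have not optimized $k_0$, and for $r=5$ our value depends on a hypergraph Ramsey number. It would be interesting to find the exact range of $k$ in Theorem~\ref{main}, starting with $r=3$.

\item For $r\ge6$ the exact answer remains open. We do not know whether disjoint copies of the best $r$-graph from Construction~\ref{blocking} are optimal, or whether the least cost of a blocking family must grow with $r$. Covering designs also appear in the work of Qian and Ge~\cite{QG} on traces of stars.

\item For induced Berge cycles of length at least $k$, the natural analogue of Theorem~\ref{main} fails already when $r=3$. Take two complete $3$-graphs on $k$ vertices that share one vertex $z$. We may add an edge $\{z,a,a'\}$ with $a$ and $a'$ on different sides. A cycle through the pair $aa'$ would need $z$ both as a vertex and as a witness. A cycle of length $k$ on one side would need an outside witness for every pair, and only one pair on each side has one. So complete blocks glued at cut vertices are not even maximal.
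\end{enumerate}

\end{document}
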